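# Theory of deflagration at weak dissipation in disordered media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of hot spots coupled by heat diffusion have suggested a universal phase diagram, in which heat accumulation makes the explosion transition first order whenever dissipation is weak. We show that this diagram is not universal. We solve the dynamical model in every dimension $d\ge2$, in the limit where the released heat is far below that needed for adiabatic burning. The size of the explosion then follows the law of a Poisson branching process, uniformly in the dissipation length and in the distribution of critical temperatures. The limiting transition is continuous even without dissipation, and we find the critical heat explicitly. It is driven by heat accumulation, since the percolation model that neglects accumulation stays subcritical up to a parametrically larger heat. Narrow distributions behave in the opposite way: almost the whole sample can burn while the probability of an explosion is still exponentially small.

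## I. Introduction

Burning in a disordered solid explosive is carried by hot spots, which ignite one another through the heat they release. Schiulaz, Laumann, Balatsky and Spivak [1] studied this process numerically. They found a percolation transition at strong dissipation and a first order transition at weak dissipation, and attributed the latter to heat accumulation. In Ref. [2] they argued that this phase diagram is universal, and that a continuous transition requires heat to be drained from the system. Flame fronts in similar media were studied in Refs. [3,4]. To our knowledge, neither the position nor the order of the transition at weak dissipation has been derived analytically.

We use the dynamical model of Ref. [1]. With the lattice spacing, specific heat and diffusion constant set to one, and the ambient temperature to zero,

$$
(\partial_t-\nabla^2+l^{-2})\,T=Q\sum_y\delta(\mathbf r-y)\,\delta(t-t_y). \tag{1}
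$$

Here $1\le l\le\infty$ is the dissipation length, and the spots occupy $\mathbb Z^d$. Spot $y$ explodes once, at the first time $t_y$ when its temperature reaches its critical value $\theta_y$. The $\theta_y$ are independent with distribution function $F$. The value $\theta_y=\infty$ is allowed, so diluted lattices are included. The spot at the origin explodes at $t=0$, and we set $\theta_0=0$. We denote by $N$ the total number of exploded spots.

One explosion produces the pulse $QG$, where

$$
G(x,t)=(4\pi t)^{-d/2}\exp\left(-\frac{|x|^2}{4t}-\frac t{l^2}\right). \tag{2}
$$

The peak $g(r)=\sup_tG$ at distance $r$ obeys

$$
g(r)\le g_0r^{-d},\qquad g(r)\le Cr^{-d}e^{-r/2l},\qquad g_0=(d/2\pi e)^{d/2}. \tag{3}
$$

For $l=\infty$ the first bound is attained at $t=r^2/2d$. Throughout, $C$ and $c$ are positive constants that depend only on $d$ unless stated otherwise.

Our control parameter is

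$$
\varepsilon=\sup_{u>0}\frac{QF(u)}u, \tag{4}
$$

which we assume finite. Burning all spots with $\theta\le u$, without losses, raises the temperature by $QF(u)$. Thus $\varepsilon=1$ marks the onset of self-consistent adiabatic burning.

By the Borel–Cantelli lemma, almost surely $\theta_x\ge|x|^{-2d}$ for all but finitely many $x$. Since $G$ has Gaussian tails, the explosions can be listed in order of time, and $N$ is the length of this list.

To see what to expect, consider $m$ spots that explode close together. Their joint pulse exceeds a temperature $u$ in a volume $m\omega Q/u$, where $\omega$ is $g_0$ times the volume of the unit ball. In two dimensions $\omega=1/e$. Between the scales $r$ and $r'$ the pulse therefore ignites about $m\beta(r,r')$ spots, with

$$
\beta(r,r')=\omega Q\int_{(Qr'^{-d},\,Qr^{-d}]}\frac{dF(u)}u,\qquad b=\beta(1,l). \tag{5}
$$

An octave $[r,2r]$ has $\beta(r,2r)\le C\varepsilon$. For small $\varepsilon$, successive ignitions therefore occur on very different scales, and each group looks like a point from the next scale. As the response is linear in $m$, one expects a branching process with mean offspring $b$.

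Let $Z_b$ be the total population of a branching process with one ancestor and Poisson($b$) offspring:

$$
\mathbb P(Z_b=k)=\frac{e^{-bk}(bk)^{k-1}}{k!},\qquad \mathbb P(Z_b=\infty)=\zeta(b), \tag{6}
$$

where $\zeta$ is the largest root of $\zeta=1-e^{-b\zeta}$. Our main result confirms the expectation.

**Theorem 1.** *For every $d\ge2$ and $\delta>0$ there is $\varepsilon_0>0$ such that, for all $F$, $Q$ and $1\le l\le\infty$ with $\varepsilon\le\varepsilon_0$,*

$$
|\mathbb P(N\ge k)-\mathbb P(Z_b\ge k)|\le\delta\qquad\text{for all }k=1,2,\dots,\infty. \tag{7}
$$

The main difficulty is that the dynamics is not monotone. A spot that explodes too early wastes its heat, so extra heating can make the explosion smaller.

Reference [1] draws the critical temperatures from the density

$$
P(\theta)\propto\theta^\alpha(T_{\max}-\theta)^\alpha,\qquad0\le\theta\le T_{\max}. \tag{8}
$$

**Corollary.** *For the density (8), let $\alpha\to0$ and $l\to\infty$ in any manner, with $\alpha=0$ or $l=\infty$ allowed, but not both. Then $\mathbb P(N\ge k)-\mathbb P(Z_{Q/Q_c}\ge k)\to0$, uniformly in $Q$ and $k\le\infty$, where*

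$$
Q_c=\frac{\alpha\,T_{\max}}{\omega\,(1-l^{-d\alpha})}. \tag{9}
$$

*If also $\alpha\ln l\to0$, then at fixed $Q/Q_c<1$ the mean size is eventually finite and $\langle N\rangle\to(1-Q/Q_c)^{-1}$.*

In two dimensions, $Q_c=e\alpha T_{\max}$ without dissipation, and $Q_c=eT_{\max}/(2\ln l)$ at $\alpha=0$. The limiting explosion probability rises continuously, as $2(Q/Q_c-1)$. At $Q_c$ the limiting size distribution decays as $k^{-3/2}$.

A continuous explosion probability could still conceal a jump in the burnt fraction. The next result excludes a jump of order one when $\alpha\ln l$ stays bounded.

**Theorem 2.** *Let $F$ have a density bounded by $f$, with $Qf\le c$ and $C\le l<\infty$. Let the spots occupy any finite set containing the origin. Then, for every spot $x\ne0$,*

$$
\mathbb P(x\text{ explodes})\le C\,Qf\,l^{CQf}\ln\ln l+l^{-1}. \tag{10}
$$

For the density (8), with $Q/Q_c$ and $\alpha\ln l$ bounded, this is $O(\ln\ln l/\ln l)$.

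The asymmetric percolation model of Ref. [1] neglects accumulation. It draws a link $y\to z$ when $\theta_z\le Qg(|z-y|)$.

**Theorem 3.** *If $\varepsilon\le c$ and $b<\infty$, then almost surely only finitely many spots can be reached from the origin along links.*

For the density (8) with $\alpha\le1$, the static threshold is thus at least $cT_{\max}$, whereas $Q_c/T_{\max}\to0$. Accumulation lowers the threshold by an unbounded factor, and yet the limiting transition is continuous.

The picture changes when $\varepsilon$ is of order one.

**Theorem 4.** *Let $d=2$, $l=\infty$, and $F(v)>0$ for all $v>0$. Suppose that $QF(u)\ge5u$ for some $u>0$. There is $p>0$ such that, when the spots fill any disc centered at the origin, all spots with $\theta\le u$ explode with probability at least $p$. On the infinite lattice, $\mathbb P(N=\infty)\ge p$.*

For the density (8) with large $\alpha$, this gives a nucleation regime $5\langle\theta\rangle<Q<\pi e\langle\theta\rangle$. There an explosion is exponentially unlikely in $\alpha$, but it can burn a fraction of the sample that tends to one.

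## II. Exact analysis of the dynamical explosion model

We use two standard facts about $Z_b$. First, if $\Pi$ is a Poisson process of unit rate,

$$
\mathbb P(Z_b\ge n)=\mathbb P\big(\Pi(kb)\ge k\text{ for all }k<n\big). \tag{11}
$$

Second, the law (6) is continuous in total variation for $b\in[0,\infty]$. By compactness it is uniformly continuous, and $\mathbb P(n\le Z_b<\infty)\to0$ uniformly in $b$.

Fix $\delta$. Choose $B\ge1$ with $\zeta(B)\ge1-\delta$. Choose $\eta\in(0,1)$ so that changing $b$ by at most $2\eta$ changes any probability by at most $\delta$, and put $\gamma=\eta/B$. We then choose a large integer $n$, and finally a small $\varepsilon_0$. We prove Eq. (7) with $4\delta$ in place of $\delta$, which suffices.

### 1. Upper bound on the explosion size

For sites $y_1,\dots,y_k$, let $U_k(x)=Q\sum_ig(|x-y_i|)$, omitting any term with $y_i=x$.

**Lemma 1.** *For any such sites, $\sum_xF(U_k(x))\le(1+\gamma)kb+C_{k,\gamma}\,\varepsilon$.*

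*Proof.* The sum equals $\int V(u)\,dF(u)$, where $V(u)=\#\{x:U_k(x)\ge u\}$. Write $u=Qr^{-d}$. By Eqs. (3) and (4), the range $r\ge l$ contributes at most

$$
\sum_xF\big(\min(U_k(x),Ql^{-d})\big)\le\varepsilon k\sum_{x\ne0}\min(g(|x|),l^{-d})\le Ck\varepsilon.
$$

If $U_k(x)\ge u$, then $x$ is within $(kg_0)^{1/d}r$ of some $y_i\neq x$. Hence $V(u)\le Ck^2r^d$, and $V(u)=0$ when $r^d<1/(kg_0)$. Each octave of $r$ therefore contributes at most $Ck^2\varepsilon$.

Take $H$ large, depending on $k$ and $\gamma$. Call $r$ exceptional if $r\le H$, or if some distance $|y_i-y_j|$ lies in $[r/H,Hr]$. The exceptional values with $V>0$ fill a bounded number of octaves, and contribute $C_{k,\gamma}\varepsilon$.

For any other $r$, the sites split into groups of diameter less than $r/H$, separated by more than $Hr$. A point with $U_k\ge u$ is close to one group, and the other groups supply only $O(H^{-d})u$. If that group has $m$ members, the point lies within $(mg_0)^{1/d}r\,[1+O(1/H)]$ of a fixed member. Counting lattice points gives $V(u)\le(1+\gamma)k\omega Q/u$. Integration completes the proof. ∎

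We now reveal the disorder step by step, as in the threshold construction of epidemics [5]. Set $y_1=0$ and $\mathcal S_k=\{x\ne0:\theta_x\le U_k(x)\}$. Let $y_{k+1}$ be the first spot of $\mathcal S_k$ not yet used, in some fixed order, and stop if there is none.

If the procedure stops at step $k$, no spot other than $y_1,\dots,y_k$ can explode. The first to do so would have temperature at most $U_k(x)<\theta_x$. Thus $N\ge j$ requires $|\mathcal S_k|\ge k$ for all $k<j$.

Let $\Lambda=-\ln(1-F)$. Given the earlier steps, each spot outside $\mathcal S_{k-1}$ joins $\mathcal S_k$ independently, with probability $1-e^{-[\Lambda(U_k)-\Lambda(U_{k-1})]}$. We may therefore couple the procedure to $\Pi$ so that

$$
|\mathcal S_k|\le\Pi\Big(\sum_x\Lambda(U_k(x))\Big).
$$

Suppose $b\le B$ and $k\le n$. Since $F(U_k)\le kg_0\varepsilon$, Lemma 1 bounds the argument of $\Pi$ by $k(b+2\eta)$ for small $\varepsilon$. Equation (11) gives $\mathbb P(N\ge k)\le\mathbb P(Z_b\ge k)+\delta$ for $k\le n$.

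Taking $n$ so large that $\mathbb P(n\le Z_b<\infty)\le\delta$ extends this to all $k\le\infty$, with error $2\delta$. For $b>B$ the upper bound is trivial.

### 2. Lower bound on the explosion size

We look for local patterns of critical temperatures that force many explosions within a short time, whatever the rest of the system does.

**Marks.** Attach to each site an independent unit Poisson process $e_1<e_2<\dots$, and let $F^{-1}$ be the generalized inverse of $F$. For $x\ne0$ set $\theta_x=F^{-1}(1-e^{-e_1})$, which has the correct law. Call the finite values $F^{-1}(e_i)$ the *marks* of the site. They form a Poisson process of intensity $dF$, and a spot with a mark $u$ has $\theta\le u$. Marks in disjoint ranges of $u$ are independent.

**Yields.** Let $B(x,R)$ be the lattice ball of radius $R$, with $1\le R\le l$. Call $x$ *$R$-primed* if

$$
\theta_x\le(4\pi)^{-d/2}e^{-5/4}\,QR^{-d}.
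$$

The origin is always primed. By Eq. (2), an explosion anywhere in $B(x,R)$ ignites an $R$-primed $x$ within time $R^2$.

A *yield at scale $R$* is a translation covariant, positive integer function $S(x)$ of the marks in $B(x,R)$ that exceed $QR^{-d}$, with the following property.

> In every realization with $N<\infty$: if $x$ is $R$-primed and the first explosion in $B(x,R)$ occurs at time $t$, then at least $S(x)$ spots of this ball explode during $[t,t+3R^2]$.

The constant $S=1$ is a yield at scale 1. Every yield satisfies $N\ge S(0)$.

**Joint pulses.** Suppose that $m\le n$ spots of $B(x,R)$ explode during $[t,t+3R^2]$. If $R/\rho$ and $\rho/l$ are small enough, Eq. (2) shows that at time $t+\rho^2/2d$ each unexploded spot within distance $\rho$ of $x$ has

$$
T\ge(1-\gamma/2)\,mQg_0\rho^{-d}. \tag{12}
$$

Let $\rho_m(u)$ be the radius at which the right side equals $u$. Put $\Gamma=Kn$. If $u=Qr^{-d}$ with $\Gamma R\le r\le l/\Gamma$, both small ratios at $\rho=\rho_m(u)$ are at most $C/K$. We fix $K$ large, depending only on $d$ and $\gamma$. Then Eq. (12) applies, and every spot with a mark at most $Q(\Gamma R)^{-d}$ is $R$-primed.

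**Separation.** Consider a fixed set of sites and temperatures $u\le Q(\Gamma R)^{-d}$ that contains $\mu$ marks on average. The probability that two of these marks lie within distance $2R$ is at most

$$
C\mu R^dF\big(Q(\Gamma R)^{-d}\big)\le C\mu\varepsilon\Gamma^{-d}. \tag{13}
$$

Given marks with no such pair, the values of a yield at scale $R$ at their sites are independent copies of $S$. Indeed, they depend on disjoint balls and only on higher marks.

**Lemma 2.** *Let $S$ be a yield at scale $R$, let $\Gamma R\le r<r'\le l/\Gamma$, and put $\beta=\beta(r,r')$. There is a yield $S'$ at scale $R'=\Gamma r'$ such that, in a suitable coupling and except with probability $C\varepsilon\beta/n$,*

$$
S'\ge m+S_1+\dots+S_\nu,\qquad m=\min(S,n). \tag{14}
$$

*Given $m$, the number $\nu$ is Poisson with mean $(1-\gamma)m\beta$, and the $S_i$ are independent copies of $S$.*

*Proof.* Put $m=\min(S(x),n)$. Call a mark $u$ at a site $z$ a *child* if

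$$
Qr'^{-d}<u\le Qr^{-d},\qquad 2R<|z-x|\le\rho_m(u).
$$

Given $m$, the children form a Poisson process. For large $K$, a count of lattice points shows that their mean number lies between $(1-\gamma)m\beta$ and $Cm\beta$.

If two children lie within $2R$ of each other, set $S'(x)=m$. Otherwise set $S'(x)=m+\sum_zS(z)$, summed over the children. Equation (13) gives the stated distributional bound. Since $\rho_m(u)\le R'/2$, all the balls $B(z,R)$ lie in $B(x,R')$, so $S'$ depends only on the permitted marks.

Now let $x$ be $R'$-primed, and let the first explosion in $B(x,R')$ occur at time $t$. Then $x$ explodes by $t+R'^2$, so the first explosion in $B(x,R)$ occurs at some $t'\in[t,t+R'^2]$. As $x$ is also $R$-primed, $m$ spots of $B(x,R)$ explode during $[t',t'+3R^2]$.

By Eq. (12), each child $z$ has exploded by $t'+R'^2/16$. Hence the first explosion in $B(z,R)$ occurs between $t$ and $t'+R'^2/16$. Since $z$ is $R$-primed, $S(z)$ spots of that ball explode within a further time $3R^2$. The balls are disjoint, and all these explosions fall in $[t,t+3R'^2]$. ∎

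The argument never asks what ignited a given spot. This is why the lack of monotonicity does no harm.

**Lemma 3.** *Let $\varepsilon\le1$, and let $S$ be a yield at scale $R$ with $p=\mathbb P(S\ge n)\ge\delta/2$. Suppose that $[\Gamma R,l/\Gamma]$ contains an octave with $\beta(r,2r)\ge n^{-3/4}$. If $n$ is large, depending only on $d$, $\delta$ and $\gamma$, then $\mathbb P(N=\infty)\ge p-\delta/2$.*

*Proof.* Let $\rho=\rho_n(Qr^{-d})$, which is of order $n^{1/d}r$. Tile the lattice by cubes of side $\lfloor\rho/2d\rfloor$. Call a mark *eligible* if it lies in $(Q(2r)^{-d},Qr^{-d}]$ and the ball of radius $R$ around its site lies inside one cube.

This temperature range has $F$-measure between $cr^{-d}\beta(r,2r)$ and $\varepsilon r^{-d}$. The mean number of eligible marks per cube is therefore between $cn^{1/4}$ and $Cn$.

Call a cube *open* if it has an eligible mark at a site with $S\ge n$. Different cubes are independent. By Eq. (13), each is open with probability at least $1-e^{-c\delta n^{1/4}}-C/n$. For large $n$, the Peierls bound for site percolation in $d\ge2$ puts the cube of the origin in an infinite open cluster with probability at least $1-\delta/2$.

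Suppose that this happens, that $S(0)\ge n$, and that $N<\infty$. By Eq. (12), an exploding primed spot with $S\ge n$ causes all sites with eligible marks in its own and the adjacent cubes to explode. These sites are primed. So every cube of the infinite cluster contains an explosion, a contradiction. ∎

**Reaching size $n$.** Put $b_1=\min(b,B)-\eta$. If $b_1\le0$, the lower bound is trivial. Otherwise take an integer $J\ge2n^2/\delta$ and apply Lemma 2 a total of $J$ times, starting from $S=1$ at scale 1. At each step take $r=\Gamma R$, and let $r'$ be the first of $2r,4r,\dots$ with $\beta(r,r')\ge b_1/J$.

One step uses $\beta(R,R')\le b_1/J+C\varepsilon\ln\Gamma$. For small $\varepsilon$ the construction thus stays below $l$. It ends at a scale $R_1$ such that the interval $I_1=[\Gamma R_1,l/\Gamma]$ still has

$$
\beta(I_1)\ge3\eta/4. \tag{15}
$$

To identify the resulting yield, take a branching tree with Poisson($b_2$) offspring, where $b_2=(1-\gamma)b_1$. Give its edges independent uniform labels in $\{1,\dots,J\}$. Set $\mathcal C_0(v)=\{v\}$. Let $\mathcal C_i(v)$ be the union of $\mathcal C_{i-1}(v)$ and the sets $\mathcal C_{i-1}(w)$, where $w$ runs over the children of vertices of $\mathcal C_{i-1}(v)$ along edges labeled $i$.

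After truncation at $n$, the sizes $|\mathcal C_i|$ obey the recursion (14) with equality and with $\beta=b_1/J$. This recursion is monotone, and its inputs have bounded mean number. By induction, the truncated yield dominates $\min(|\mathcal C_J|,n)$, up to an error $O(\varepsilon)$ in probability at fixed $n$, $J$ and $B$.

The set $\mathcal C_J(v)$ contains every descendant of $v$ whose path from $v$ has distinct labels. This follows by splitting the path at its largest label and using induction. The edges joining the first $n$ vertices in breadth-first order have distinct labels with probability at least $1-n^2/J$. Since $b_2\ge\min(b,B)-2\eta$, we obtain a yield at scale $R_1$ with

$$
\mathbb P(S\ge k)\ge\mathbb P(Z_b\ge k)-3\delta\qquad(k\le n). \tag{16}
$$

**From size $n$ to infinity.** Let $p_1=\mathbb P(S\ge n)$. We claim that $\mathbb P(N=\infty)\ge p_1-\delta$, and we may assume $p_1\ge\delta$.

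Set $n_j=2^{j-1}n$. We construct yields at scales $R_j$ that are at least $n_j$ with probability $p_j\ge p_1-\delta/2$. We also maintain $\beta(I_j)\ge\eta/2$, where $I_j=[Kn_jR_j,\,l/Kn_j]$. For small $\varepsilon$, this condition implies that $I_j$ spans more than an octave.

If $I_j$ contains an octave with $\beta\ge n_j^{-3/4}$, Lemma 3 with $n_j$ in place of $n$ proves the claim.

Otherwise every octave in $I_j$ has $\beta<n_j^{-3/4}$. Starting from $r=Kn_jR_j$ and doubling, we find $r'\in I_j$ with $n_j^{-1/2}\le\beta(r,r')\le2n_j^{-1/2}$. Apply Lemma 2 with $n_j$. One child with $S\ge n_j$ doubles the yield, so

$$
p_{j+1}\ge p_j-e^{-(1-\gamma)p_jn_j^{1/2}}-C/n_j.
$$

The set $I_j\setminus I_{j+1}$ is covered by $[r,r']$ and $O(\ln Kn_j)$ further octaves inside $I_j$. Hence $\beta(I_{j+1})\ge\beta(I_j)-3n_j^{-1/2}$ for large $n$. Both losses are summable in $j$. For large $n$ their totals are below $\delta/2$ and $\eta/4$, so by Eq. (15) the induction continues.

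For $l<\infty$ the intervals $I_j$ would eventually be empty, so Lemma 3 must apply at some stage. For $l=\infty$, if it never applies, then $\mathbb P(N\ge n_j)\ge p_1-\delta/2$ for every $j$. The claim follows in both cases.

Together with Eq. (16), it gives $\mathbb P(N\ge k)\ge\mathbb P(Z_b\ge k)-4\delta$ for all $k\le\infty$. This proves Theorem 1. ∎

### 3. Results for broad distributions

We prove the Corollary, with $T_{\max}=1$. As $\alpha\to0$, the density (8) is bounded by $1+o(1)$, and equals $[1+o(1)]\theta^\alpha$ uniformly on $(0,1/2]$. Therefore, for $Q\le1/2$,

$$
\varepsilon\le[1+o(1)]Q,\qquad b=[1+o(1)]\,Q^{1+\alpha}/Q_c.
$$

Moreover $\alpha\le\omega Q_c\le\alpha+1/(d\ln l)$, so $Q_c\to0$ and $Q_c^\alpha\to1$. Uniformly for $Q\le BQ_c$, we get $\varepsilon\to0$ and $b-Q/Q_c\to0$, and Theorem 1 applies.

Section II.2 used only lower bounds on the temperature. Its lower bound on $\mathbb P(N=\infty)$ at $Q=BQ_c$ therefore holds at all larger $Q$. Since $B$ is arbitrary, the convergence is uniform in $Q$.

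For the mean size, run the procedure of Sec. II.1 in a finite sample, and let $A$ be the final set, including the origin. A spot $x\ne0$ belongs to $A$ only if $\theta_x\le Q\sum_{y\in A_x}g(|x-y|)$, where $A_x\subset A$ is the final set with spot $x$ removed. As $A_x$ is independent of $\theta_x$,

$$
\mathbb P(x\in A)\le\varepsilon\sum_{y\ne x}g(|x-y|)\,\mathbb P(y\in A).
$$

By Eq. (3), $\sum_{x\ne0}g(|x|)\le d\omega\ln l+C$. Summing over $x$ and enlarging the sample gives

$$
\langle N\rangle\le\big[1-\varepsilon(d\omega\ln l+C)\big]^{-1} \tag{17}
$$

whenever the bracket is positive. If $\alpha\ln l\to0$, the right side is at most $(1-Q/Q_c)^{-1}+o(1)$. The matching lower bound follows from the convergence in law and Fatou's lemma. ∎

### 4. Results for the burnt fraction

We prove Theorem 2 by an iteration over scales, of the type used in parabolic regularity theory [6]. The key observation is that spots exploding close together in space and time must have similar critical temperatures.

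Let $j_*=\lceil\log_2l\rceil$. Split $G=\sum_{j=0}^{j_*}G_j$ by a smooth partition of unity in time, scaled to the following supports. The term $G_0$ lives on $t\le4$, the term $G_{j_*}$ on $t\ge4^{j_*-1}$, and the others on $4^{j-1}\le t\le4^{j+1}$. Set $G_0(0,t)=0$, since a spot does not heat itself before it explodes. On the lattice,

$$
G_j(x,t)\le C\,2^{-dj}\exp\big(-c|x|/2^j-ct/4^j\big). \tag{18}
$$

For $j=j_*$ the decay in $t$ comes from dissipation. For $j\ge1$, a space derivative satisfies the same bound times $2^{-j}$, and a time derivative the same bound times $4^{-j}$.

Fix a spot $x_0\ne0$. A *$j$-cell* is a dyadic cube $W$ of side $2^j$ times a time interval $[k4^j,(k+1)4^j)$. Give it the weight $w=1+\operatorname{dist}(x_0,W)/l$. Define

$$
A_j=\sup_{j\text{-cells}}\frac{Q\,\#\{\text{explosions in the cell}\}}{2^{dj}\,w}\le Q.
$$

Let $T_j$ be the temperature generated by $G_j$. Summing Eq. (18) over cells shows that $0\le T_j\le CwA_j$ on any cell of weight $w$. For $j>i$, the derivative bounds show that $T_j$ varies by at most $Cw2^{i-j}A_j$ across an $i$-cell.

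A spot other than the origin explodes exactly when $T=\theta$. The critical temperatures of such spots in one $i$-cell therefore lie in an interval of length

$$
\lambda=Cw\Big(\sum_{j\le i}A_j+\sum_{j>i}2^{i-j}A_j\Big). \tag{19}
$$

Next we bound how many critical temperatures any interval can hold. For each cube of side $2^i$, cut the temperature axis into at most $2^{di}$ intervals of $F$-measure $2^{-di}w\ln l$, the last possibly smaller. By the Chernoff bound, a given piece holds more than $kw\ln l$ critical temperatures with probability at most $l^{-kw}$, for $k\ge8$.

Take $k=d+8$ and sum over pieces, cubes and $i\le j_*$. Except with probability $1/l$, every interval of length $\lambda$ then holds at most $k(f\lambda2^{di}+3w\ln l)$ critical temperatures of each cube. On this event, Eq. (19) and $A_i\le Q$ give

$$
A_i\le C_1Qf\Big(\sum_{j\le i}A_j+\sum_{j>i}2^{i-j}A_j\Big)+\sigma_i,\qquad\sigma_i=CQ\min(1,2^{-di}\ln l).
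$$

Put $\mu=8C_1Qf$, which we may assume is at most $1/2$, and $X=\sum_ie^{-\mu i}A_i$. Multiplying by $e^{-\mu i}$ and summing,

$$
X\le C_1Qf\,(2/\mu+5)\,X+\sum_i\sigma_i\le X/2+CQ\ln\ln l
$$

for small $Qf$. Hence $\sum_jA_j\le e^{\mu j_*}X\le CQl^{CQf}\ln\ln l$. Up to a constant, this bounds the temperature of $x_0$ until it explodes. The probability that $\theta_{x_0}$ lies below this bound is at most $f$ times the bound, which proves Eq. (10). ∎

### 5. Results for narrow distributions

We prove Theorem 4 by showing that, with positive probability, every spot with $\theta_x\le u$ explodes by time $|x|^2/4$.

Suppose that $|y|<|x|$ and that $y$ explodes at any time in $[0,|y|^2/4]$. By Eq. (2), its contribution to $T(x,|x|^2/4)$ is at least $Qh(x,y)$, where

$$
h(x,y)=\frac1{\pi|x|^2}\exp\left(-\frac{|x-y|^2}{|x|^2-|y|^2}\right).
$$

For a unit vector $\hat e$, the set $\{z:|\hat e-z|^2\le s(1-|z|^2)\}$ is a disc of radius $s/(1+s)$. Therefore, as $|x|\to\infty$ in any direction,

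$$
\sum_{|y|<|x|}h(x,y)\to\int_0^\infty e^{-s}\Big(\frac s{1+s}\Big)^2ds=2-3eE_1(1)=0.2109\ldots>\frac15, \tag{20}
$$

where $E_1$ is the exponential integral.

Since $\sum_yh^2\le C|x|^{-2}$, Hoeffding's inequality shows that for large $|x|$ the bound

$$
\sum_{|y|<|x|,\ \theta_y\le u}h(x,y)\ge F(u)/5 \tag{21}
$$

fails with probability at most $\exp[-cF(u)^2|x|^2]$. For some $R_0$, it thus holds for all $|x|>R_0$ with probability at least $1/2$.

With positive probability, we also have $\theta_x\le QG(x,|x|^2/4)$ for all $0<|x|\le R_0$. Both events are decreasing in the critical temperatures, so by the Harris inequality [7] they hold together with probability $p>0$.

On this event, the spots with $|x|\le R_0$ explode on schedule because of the first pulse alone. For the others we use induction on $|x|$: Eq. (21) gives $T(x,|x|^2/4)\ge QF(u)/5\ge u$. This proves the statement for discs. On the infinite lattice, the same induction contradicts $N<\infty$. ∎

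Now take the density (8) with $T_{\max}=1$, so that $\langle\theta\rangle=1/2$, and let $\alpha\to\infty$. If $Q>5\langle\theta\rangle$, Theorem 4 applies with $u$ slightly above $\langle\theta\rangle$, and $F(u)\to1$. If $Q<\pi e\langle\theta\rangle$, the bound $F(v)\le C\sqrt\alpha\,v\,[4v(1-v)]^\alpha$ for $v<1/2$ gives

$$
\mathbb P(N\ge2)\le\sum_{x\ne0}F\big(Q/\pi e|x|^2\big)\le e^{-c'\alpha}
$$

for large $\alpha$, with $c'>0$ depending on $Q$. This establishes the nucleation regime described in the Introduction.

## III. Asymmetric percolation model

Theorem 3 follows from the multiscale argument that Gouéré developed for Boolean percolation [8]. We give it here for directed links on the lattice.

Let $W(x,r)=\{y:|y-x|_\infty\le r\}$. Let $q(r)$ be the probability that some path of links inside $W(0,3r)$ starts in $W(0,r)$ and ends outside $W(0,2r)$. This event depends only on the critical temperatures in $W(0,3r)$, and $q(1)\le C\varepsilon$.

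A link of length at least $r$ can end in $W(0,30r)$ with probability at most $Cr^dF(Qg(r))$. Suppose there is no such link. A path counted by $q(10r)$ then starts within $r$ of a point $x\in r\mathbb Z^d$ with $|x|_\infty\le10r$. It also passes within $r$ of a point $x'\in r\mathbb Z^d$ with $17r\le|x'|_\infty\le18r$.

The path realizes the event of scale $r$ around both points. The boxes $W(x,3r)$ and $W(x',3r)$ are disjoint, and the number of choices of $x,x'$ is bounded. Hence

$$
q(10r)\le Cq(r)^2+Cr^dF(Qg(r)). \tag{22}
$$

The last term is at most $C\varepsilon$, and it tends to zero as $r\to\infty$. For finite $l$ this follows from Eq. (3). For $l=\infty$ it follows from $F(u)/u\le\int_0^udF(v)/v\to0$, which holds because $b<\infty$.

For small $\varepsilon$, induction along $r=10^k$ gives $Cq(r)\le1/2$. Equation (22) then gives $q(10^k)\to0$.

If infinitely many spots can be reached from the origin, then for each $r$ either the event of scale $r$ occurs, or a link jumps from $W(0,2r)$ to the outside of $W(0,3r)$. The probability of such a jump is at most

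$$
\sum_{|z|_\infty>3r}F\big(Qg(|z|_\infty/3)\big).
$$

This is the tail of a convergent series, again by Eq. (3) or by $b<\infty$. Both probabilities tend to zero along $r=10^k$, which proves Theorem 3. ∎

## IV. Conclusion

Weak dissipation and heat accumulation do not suffice for a first order explosion transition. For every distribution of critical temperatures and every dissipation length, a jump of given size in the explosion probability requires $\varepsilon$ to exceed a fixed constant. For broad distributions the transition takes place at $\varepsilon\to0$, with the critical heat (9) and the continuous law (6). For narrow distributions without dissipation, rare explosions burn almost everything. The two cases occur at the same $l$ and within the same family (8), so the phase diagram of Refs. [1,2] depends essentially on the disorder.

The limit $\zeta(b)$ also describes spread-out percolation, as shown by Penrose [9] and by Bollobás, Janson and Riordan [10]. There the links are independent and have one long range. Here the static links do not percolate, and the branching law comes from pulses that add coherently over many scales. The recursion (14) resembles Hutchcroft's description of hierarchical percolation by multiplicative coalescents [11]. The new ingredient is the yield construction, which makes such a recursion valid for a nonmonotone dynamics.

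Our results have three limitations.

- They are asymptotic. At fixed parameters, Theorem 1 bounds a jump but does not prove that it vanishes.
- Below $Q_c$, we prove that the explosion probability is exactly zero only when Eq. (17) applies. Otherwise we prove that it tends to zero. The bound on the burnt fraction is useful when $\alpha\ln l$ is bounded, and does not cover $l=\infty$.
- The value $\alpha=4$ simulated in Refs. [1,2] has its transition outside the regime of small $\varepsilon$, so those data are not contradicted.

Whether that case has a true tricritical point in two dimensions remains open. Grassberger's conjecture on pinned interfaces in isotropic random media [12] suggests that at finite $l$ it may be a crossover.
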